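\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Tests}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof for Signaling in Quasipolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who knows the state of a game can steer its players by choosing what to announce. Cheng, Cheung, Dughmi and Teng proved that, in normal form games with a constant number of players, a nearly optimal policy for such announcements can be found, together with approximate equilibria, in time polynomial in the number of states and quasi-polynomial in the number of actions.

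We give a proof of their theorem, at full strength, in about a page. It consists of one linear program and one averaging inequality, which we prove from first principles. It quotes no theorem on sparse equilibria and no concentration bound, and it needs no optimization over posterior beliefs. Ordinary and well-supported equilibria are covered by the same argument.

The proof applies to any number of players. The same inequality also gives the second result of Cheng et al., on single item auctions, with a smaller exponent in the running time.
\end{abstract}

\section{Introduction}

When the payoffs of a game depend on a hidden state of nature, what the players do depends on what they are told. In the \emph{signaling problem}, a principal who observes the state commits to a randomized rule for making a public announcement. The players update their common prior and play an equilibrium of the resulting game. The principal looks for the rule, and the equilibria, that serve her objective best.

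\subsection{Context and Results}

The problem is hard even in two-player zero-sum games. Under the planted clique conjecture, Dughmi~\cite{D14} ruled out a fully polynomial-time approximation scheme, and Bhaskar et al.~\cite{BCKS16} ruled out any polynomial-time approximation scheme.

The main theorem of Cheng, Cheung, Dughmi and Teng~\cite[Theorem~3.1]{CCDT14} shows that quasi-polynomial time is enough. With $M$ states, $m$ actions and a constant number of players, their algorithm takes time $\poly(M,m^{\ln m/\eps^2})$ and loses an additive $\eps$ in the objective and in the incentive constraints. We reprove this as Theorem~\ref{thm:main}.

The original proof is the only one we know for the full statement. A later proof through \emph{mixture selection}~\cite[Theorem~7.4]{CCDEHT15} enumerates sparse posterior beliefs. Its running time contains a factor $M^{O(\log(m/\eps)/\eps^2)}$, so it does not give the polynomial dependence on $M$.

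The paper~\cite{CCDT14} also treats welfare in second-price auctions with a limited number of signals. Section~\ref{sec:auction} derives that result from the same inequality. For $n$ bidders and $r$ possible valuation matrices, the running time improves from $M^{O(\log(nr)/\eps^2)}$ to $\poly(r)\cdot M^{O(\log n/\eps^2)}$. The main theorem does not depend on that section.

\subsection{Our Techniques}

The proof in~\cite{CCDT14} rests on three lemmas. The first extends the sparse equilibrium theorem of Lipton, Markakis and Mehta~\cite{LMM03}; its proof is sketched by reference to theirs. The second describes the polytope of beliefs under which a given profile is an equilibrium. After signals are merged and empty polytopes discarded, one is left with a nonlinear program over beliefs and their weights, which the third lemma turns into a linear one. We keep the idea of enumerating sparse profiles, and replace the three lemmas by two steps.

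\begin{enumerate}
\item \emph{Announce the profile.} The signal is the sparse mixed profile that the players are to use. Its equilibrium conditions are linear in the probabilities of announcing it, so the linear program can be written down at once. To bound its value, we rename the signals of an arbitrary scheme and add up inequalities.

\item \emph{Approximate the regrets.} An equilibrium condition says that a bounded function of the pure profile, a regret, has small expectation. We show that sampling nearly preserves the expectations of any short list of bounded functions. Given the players' empirical strategies, each sampled profile is distributed as their product. This reduces the claim, for all players at once, to an estimate for sums of independent variables. Both equilibrium notions and the objective are then instances of the same inequality.
\end{enumerate}

For $M=1$ the theorem already contains the quasi-polynomial algorithm of~\cite{LMM03} for approximate Nash equilibria. Step~2 is all that we use for that special case, and Step~1 adds only a few lines to it.

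\subsection{Additional Discussion of Related Work}

Our contribution is the shorter derivation; the tools have the following sources. Up to a scaling of variables, our linear program is the one that~\cite{CCDT14} reach at the end of their argument. Treating signals as recommendations is the revelation principle of Kamenica and Gentzkow~\cite{KG11} and Bergemann and Morris~\cite{BM16}. Dughmi and Xu~\cite{DX17} write such a program for public recommendations of pure actions.

Sparsifying strategies by sampling is due to Alth\"ofer~\cite{A94}, Lipton and Young~\cite{LY94}, and~\cite{LMM03}. Babichenko, Barman and Peretz~\cite{BBP17} showed that $O(\log(nm/\eps)/\eps^2)$ samples suffice for $n$ players. They combine cyclic shifts of the samples, Hoeffding's inequality, a truncation and Markov's inequality, and then pass from payoffs to incentives. For correlated equilibria they work with regrets directly, as we do here. Lemma~\ref{lem:sample} is a form of Hoeffding's convexity argument for $U$-statistics~\cite[Section~5]{H63}, followed by the usual exponential bound on an expected maximum. Its conditioning step also appears in recent work of Bichler and Ghosh on Colonel Blotto games~\cite[Lemma~3.1]{BG26}.

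For auctions, the reduction to submodular maximization is due to Dughmi, Immorlica and Roth~\cite{DIR14}, and choosing winners from a sample of states is due to~\cite{CCDT14}. Bounding the sampling error on average, rather than for every valuation, follows the approach of~\cite{CCDEHT15}.

\section{Preliminaries: Games and Signaling Schemes}

We write $[m]=\{1,\dots,m\}$, and $\Delta_m$ for the set of distributions on $[m]$. A distribution is \emph{$q$-uniform} if it is the empirical distribution of a list of $q$ elements; $\Delta_m$ contains at most $m^q$ of these. Numerical inputs are rational, and running times omit the polynomial dependence on their bit length.

\subsection{Games}

A state of nature $\theta\in[M]$ is drawn from a common prior $\lambda\in\Delta_M$. States of probability zero are irrelevant, and we assume there are none.

\subsubsection*{Normal Form Games}

There are $n$ players with $m$ actions each. For every state $\theta$, the input lists the payoffs $\A_i^\theta:[m]^n\to[-1,1]$ of each player $i$, and the principal's objective $\F^\theta:[m]^n\to[-1,1]$. A mixed profile $x=(x_1,\dots,x_n)\in\Delta_m^n$ is identified with the product distribution on $[m]^n$. For a function $T$ on $[m]^n$ we write $T(x)=\Ex_{s\sim x}T(s)$. For a family of functions $T^\theta$ and a belief $\mu\in\Delta_M$ we write $T^\mu=\sum_\theta\mu(\theta)T^\theta$.

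\subsubsection*{Single Item Second-Price Auctions}

There are $n$ bidders. A matrix $\V\in[0,1]^{n\times M}$ is drawn from a distribution $\D$, independently of the state and the signal. Under belief $\mu$, bidder $i$ values the item at $\V_i(\mu)=\sum_\theta\mu(\theta)\V_{i\theta}$.

\subsection{Signaling Schemes}

A \emph{signaling scheme} $\varphi$ has a finite set of signals, and publicly announces $\sigma$ with probability $\varphi(\theta,\sigma)$ in state $\theta$. The probability $\alpha_\sigma$ of a signal and its posterior $\mu_\sigma\in\Delta_M$ are determined by
\begin{equation}\label{eq:bayes}
\alpha_\sigma\,\mu_\sigma(\theta)=\lambda(\theta)\,\varphi(\theta,\sigma).
\end{equation}
Signals with $\alpha_\sigma=0$ are never sent, and are ignored.

\subsection{Equilibria and Objectives}\label{sec:equilibria}

\subsubsection*{Normal Form Games}

The two solution concepts are approximate Nash equilibrium (NE) and approximate well-supported Nash equilibrium (WSNE). Each assigns to a mixed profile $x$ a set $\Reg(x)$ of \emph{regrets}, which are functions of a state $\theta$ and a pure profile $s$:
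\begin{align*}
\text{NE:}\quad & R^\theta(s)=\A_i^\theta(b,s_{-i})-\A_i^\theta(s)
 && \text{for } i\in[n],\ b\in[m];\\
\text{WSNE:}\quad & R^\theta(s)=\A_i^\theta(b,s_{-i})-\A_i^\theta(a,s_{-i})
 && \text{for } i\in[n],\ a,b\in[m] \text{ with } x_i(a)>0.
\end{align*}
In this notation the usual definitions read as follows: $x$ is a \emph{$\delta$-equilibrium} under belief $\mu$ if $R^\mu(x)\le\delta$ for all $R\in\Reg(x)$. In both cases $\Reg(x)$ has at most $nm^2$ members, they take values in $[-2,2]$, and $\Reg(y)\subseteq\Reg(x)$ whenever each $y_i$ is supported within the support of $x_i$.

A \emph{Bayesian $\delta$-equilibrium} of a scheme $\varphi$ is a family $X=(x^\sigma)$ in which each $x^\sigma$ is a $\delta$-equilibrium under $\mu_\sigma$. Its value is
\[
f(\varphi,X)=\sum_\sigma\alpha_\sigma\,\F^{\mu_\sigma}(x^\sigma).
\]
We let $\OPT^\delta$ be the supremum of $f$ over all such pairs $(\varphi,X)$. Such pairs exist for every $\delta\ge0$, since every finite game has a Nash equilibrium.

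\subsubsection*{Single Item Auctions}

Bidders bid their posterior values, so a scheme has \emph{welfare} $\sum_\sigma\alpha_\sigma\Ex_{\V}\max_i\V_i(\mu_\sigma)$. Given $k<M$, we let $\OPT$ be the largest welfare of a scheme with at most $k$ signals.

\section{Signaling in Normal Form Games}\label{sec:game}

\begin{theorem}[Cheng, Cheung, Dughmi and Teng~\cite{CCDT14}]\label{thm:main}
Let $\eps>0$, $\delta\ge0$ and $n=O(1)$, and adopt either NE or WSNE as the solution concept. From an explicit Bayesian game with $n$ players, $m$ actions, $M$ states and objective $\F$, one can compute in time $\poly(M,m^{\ln m/\eps^2})$ a signaling scheme $\varphi$ and a Bayesian $(\delta+\eps)$-equilibrium $X$ of $\varphi$ such that
\[
f(\varphi,X)\ge\OPT^\delta-\eps .
\]
\end{theorem}

We use the fact that rational linear programs can be solved in time polynomial in their encoding length~\cite{K79}, and one lemma, which is proved in Section~\ref{sec:sample}.

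\begin{lemma}\label{lem:sample}
Let $0<\eps\le2$ and $L\ge2$, and let $q\ge16\ln L/\eps^2$ be an integer. Let $\Tests$ be a nonempty set of at most $L$ functions from $[m]^n$ to $[-2,2]$. Draw $s^1,\dots,s^q$ independently from a mixed profile $x$, and let $y=(y_1,\dots,y_n)$, where $y_i$ is the empirical distribution of $s_i^1,\dots,s_i^q$. Then
\[
\Ex\Big[\max_{T\in\Tests}\big(T(y)-T(x)\big)\Big]\le\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $m\ge2$ and $\eps\le2$, since otherwise any scheme and any profiles will do. Put $q=\lceil16\ln(nm^2+1)/\eps^2\rceil$, and let $Y$ be the set of profiles of $q$-uniform strategies.

\emph{The algorithm.} Solve the following linear program in the variables $\varphi(\theta,y)\ge0$, where $\theta\in[M]$ and $y\in Y$:
\begin{align}
\text{maximize}\quad
 & \sum_{\theta,y}\lambda(\theta)\,\varphi(\theta,y)\,\F^\theta(y) \notag\\
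\text{subject to}\quad
 & \sum_{y}\varphi(\theta,y)=1
 && \text{for } \theta\in[M], \notag\\
 & \sum_{\theta}\lambda(\theta)\,\varphi(\theta,y)\,\big(R^\theta(y)-\delta-\eps\big)\le0
 && \text{for } y\in Y,\ R\in\Reg(y). \label{eq:obey}
\end{align}
Output $\varphi$ as a scheme with signal set $Y$, and let $X$ prescribe the profile $y$ on signal $y$. By~\eqref{eq:bayes}, the objective is $f(\varphi,X)$, and~\eqref{eq:obey} says that $R^{\mu_y}(y)\le\delta+\eps$ whenever $\alpha_y>0$. So $X$ is a Bayesian $(\delta+\eps)$-equilibrium. We have $|Y|\le m^{nq}$, and each $\F^\theta(y)$ or $R^\theta(y)$ is a sum of $m^n$ terms. The running time is therefore $\poly(M,m^{nq})$, which is the stated bound when $n=O(1)$.

\emph{Its value.} Take any scheme $\psi$, with signal probabilities $\alpha_\sigma$ and posteriors $\mu_\sigma$, and any Bayesian $\delta$-equilibrium $X'=(x^\sigma)$ of $\psi$. For each $\sigma$, apply Lemma~\ref{lem:sample} to $x^\sigma$ and the functions $-\F^{\mu_\sigma}$ and $R^{\mu_\sigma}$, $R\in\Reg(x^\sigma)$. Some outcome $y^\sigma\in Y$ of positive probability makes the maximum at most $\eps$. It uses only actions that $x^\sigma$ uses, so $\Reg(y^\sigma)\subseteq\Reg(x^\sigma)$. Hence
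\[
\F^{\mu_\sigma}(y^\sigma)\ge\F^{\mu_\sigma}(x^\sigma)-\eps
\qquad\text{and}\qquad
R^{\mu_\sigma}(y^\sigma)\le\delta+\eps\quad\text{for all }R\in\Reg(y^\sigma).
\]
Announce $y^\sigma$ in place of $\sigma$; that is, set $\varphi(\theta,y)=\sum_{\sigma:\,y^\sigma=y}\psi(\theta,\sigma)$. These numbers sum to one for each $\theta$. By~\eqref{eq:bayes}, the left side of~\eqref{eq:obey} and the objective are, respectively,
\[
\sum_{\sigma:\,y^\sigma=y}\alpha_\sigma\big(R^{\mu_\sigma}(y)-\delta-\eps\big)\le0
\qquad\text{and}\qquad
\sum_\sigma\alpha_\sigma\,\F^{\mu_\sigma}(y^\sigma)\ge f(\psi,X')-\eps .
\]
So the program is feasible, and its optimum is at least $\OPT^\delta-\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}\label{sec:sample}

Condition on $y$. The players' lists of samples remain independent of one another, because $y_i$ depends only on the list of player $i$. All orderings of that list are equally likely, so its $j$th entry has distribution $y_i$. Thus, given $y$, each $s^j$ has the product distribution $y$. Writing $S_T=\sum_{j=1}^q\big(T(s^j)-T(x)\big)$, we obtain
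\[
q\,\big(T(y)-T(x)\big)=\Ex[\,S_T\mid y\,].
\]
It follows that the expectation $z$ in the lemma satisfies $qz\le\Ex[\max_T S_T]$.

Without the conditioning, the $q$ terms of $S_T$ are independent. Each lies in $[-4,4]$ and has mean zero and variance at most $4$. Let $h=\eps/8\le1/4$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\Ex[e^{hS_T}]\le(1+4h^2)^q\le e^{4h^2q}$. By convexity of the exponential,
\[
e^{hqz}\le\Ex\Big[\max_T e^{hS_T}\Big]\le\sum_T\Ex\big[e^{hS_T}\big]\le L\,e^{4h^2q}.
\]
Taking logarithms gives $z\le\dfrac{\ln L}{hq}+4h\le\dfrac\eps2+\dfrac\eps2$. \qed

\subsection{Remarks}

\paragraph{Many players}
The assumption $n=O(1)$ was used only to restate the running time. For arbitrary $n$, let $N=m^n$ be the size of one payoff tensor. The algorithm takes time $\poly(M,N^{\log(nm)/\eps^2})$, which for fixed $\eps$ is still quasi-polynomial in the size of the input.

\paragraph{Stackelberg games}
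The proof uses only the three properties of $\Reg(x)$ listed in Section~\ref{sec:equilibria}. They still hold if the regrets of one player, the leader, are deleted. Taking $\F$ to be the leader's payoff gives the Stackelberg extension noted in~\cite{CCDT14}.

\section{Signaling in Bayesian Single Item Auctions}\label{sec:auction}

To exclude trivial cases, assume $n,M\ge2$ and $0<\eps\le1$. In this section $q=\lceil16\ln n/\eps^2\rceil$, and $Y$ is the set of $q$-uniform beliefs in $\Delta_M$, so that $|Y|\le M^q$.

\subsection{Background: Reducing to Submodular Maximization}

For $y\in Y$, let $w(y,\V)$ be the first bidder $i$ who maximizes $\V_i(y)$. For $W\subseteq Y$ define
\[
g(\theta,y)=\Ex_{\V}\big[\V_{w(y,\V),\theta}\big],
\qquad
G(W)=\sum_\theta\lambda(\theta)\max_{y\in W}g(\theta,y),
\qquad G(\emptyset)=0 .
\]
Consider a scheme that announces some $y_\theta\in Y$ in each state $\theta$. On signal $y$, the winner's posterior value is at least that of bidder $w(y,\V)$. Therefore
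\begin{equation}\label{eq:welfare}
\text{welfare}\ \ge\ \sum_\theta\lambda(\theta)\,g(\theta,y_\theta).
\end{equation}

The function $G$ is monotone and submodular: the gain from adding an element to $W$ is nonnegative, and does not increase as $W$ grows. For any such function with $G(\emptyset)=0$, the greedy algorithm, which adds an element of largest gain $k$ times, finds a set of value at least $(1-1/e)\max_{|W|\le k}G(W)$~\cite{NWF78}.

\subsection{Quasi-Polynomial Algorithm for Auction Signaling}

The next two statements imply Theorem~4.4 and Corollary~4.5 of~\cite{CCDT14}.

\begin{theorem}\label{thm:auction}
If $\D$ is given as a list of $r$ matrices with their probabilities, then a scheme with at most $k$ signals and welfare at least $(1-1/e)(\OPT-\eps)$ can be computed deterministically in time $\poly(r,M^{\ln n/\eps^2})$.
\end{theorem}

\begin{corollary}\label{cor:auction}
If $\D$ is given by a sampling oracle and $0<\delta<1$, then a scheme with at most $k$ signals and welfare at least $(1-1/e)(\OPT-2\eps)$ can be computed, with probability at least $1-\delta$, in time $\poly(\log(1/\delta),M^{\ln n/\eps^2})$.
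\end{corollary}

Both follow from one lemma.

\begin{lemma}\label{lem:auction}
Some $W\subseteq Y$ with $|W|\le k$ has $G(W)\ge\OPT-\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Tabulate $g$, choose $W$ greedily, and in state $\theta$ announce a $y\in W$ that maximizes $g(\theta,y)$. By~\eqref{eq:welfare} and Lemma~\ref{lem:auction}, the welfare is at least $G(W)\ge(1-1/e)(\OPT-\eps)$. The time is $\poly(n,r,M^q)$, and $n\le M^q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:auction}}

Fix a belief $\mu$, and let $y$ be the empirical distribution of $q$ independent samples from $\mu$. For a fixed matrix $\V$, let $i^*$ maximize $\V_i(\mu)$, and put $T_i(\theta)=\V_{i\theta}-\V_{i^*\theta}$. The bidder $w=w(y,\V)$ has $T_w(y)\ge0$, so
\[
\V_{i^*}(\mu)-\V_w(\mu)=-T_w(\mu)\le\max_i\big(T_i(y)-T_i(\mu)\big).
\]
By Lemma~\ref{lem:sample}, applied to one player whose actions are the states, the right side has expectation at most $\eps$. The distribution of $y$ does not depend on $\V$. We may therefore average over $\V$ and then fix an outcome $y\in Y$ with
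\[
\sum_\theta\mu(\theta)\,g(\theta,y)\ge\Ex_{\V}\max_i\V_i(\mu)-\eps .
\]
Choose such a $y^\sigma$ for each posterior $\mu_\sigma$ of an optimal scheme, and let $W$ be the set of these at most $k$ beliefs. Since $\lambda=\sum_\sigma\alpha_\sigma\mu_\sigma$, we get $G(W)\ge\sum_\sigma\alpha_\sigma\sum_\theta\mu_\sigma(\theta)\,g(\theta,y^\sigma)\ge\OPT-\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:auction}}

The average of $t$ independent variables in $[0,1]$ differs from its mean by more than $\eta$ with probability at most $2e^{-2t\eta^2}$~\cite{H63}. So, with probability at least $1-\delta$, a sample of $O(\log(M|Y|/\delta)/\eps^2)$ matrices gives estimates $\hat g(\theta,y)\in[0,1]$ that are all within $\eps/3$ of $g(\theta,y)$. Run the algorithm of Theorem~\ref{thm:auction} with $\hat g$ in place of $g$. By~\eqref{eq:welfare} and Lemma~\ref{lem:auction}, the welfare is at least
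\[
(1-1/e)\Big(\OPT-\frac{4\eps}{3}\Big)-\frac{\eps}{3}\ \ge\ (1-1/e)(\OPT-2\eps).
\]
The running time is as stated, since $n$ and $1/\eps^2$ are both at most $M^q$. \qed

\end{document}
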